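\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\DIG}{\mathbf{DIG}}
\newcommand{\Incl}{\mathbf{Incl}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\dig}{\mathsf{dig}}
\newcommand{\seek}{\mathsf{seek}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title{Bounded Absorption in Coinductive Exact Real Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
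We give a short proof of Niqui's theorem that the homographic and quadratic
algorithms on streams of M\"obius maps are definable in type theory, are correct
wherever they are productive, and are productive on all refining maps. An
estimate on the numerator of a map bounds the number of digits that must be read
before one is written. With this bound the algorithms become a single search
followed by the coiteration of a total function. Their defining equations then
hold for Leibniz equality, and correctness follows by induction. One argument
covers any number of inputs.
\end{abstract}

\maketitle

\section*{Introduction}

A lazy algorithm on real numbers alternates between absorbing digits of its
inputs and emitting digits of its output. To verify it one must show that the
emitted digits are right and that they keep coming. In type theory the second
task also affects the definition of the algorithm, since an absorption is a
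recursive call that no constructor guards.

Niqui~\cite{niqui08} solved these problems in Coq for the homographic and
quadratic algorithms, which compute $(ax+b)/(cx+d)$ and
$(axy+bx+cy+d)/(exy+fx+gy+h)$ on a redundant representation of $[-1,1]$. His
result has three parts.
\begin{enumerate}[(i)]
\item The algorithms are productive on all input streams if the map is refining.
\item On their whole domain of productivity they are definable in type theory.
  The output does not depend on the proof of productivity and satisfies the
  recursive specification.
\item On that whole domain the output represents the value of the map at the
  numbers represented by the inputs.
\end{enumerate}

In this article we prove the three parts as Theorems~\ref{thm:productive},
\ref{thm:equations} and~\ref{thm:correct}. Two observations shorten the proof.
First, to see that a map $N/D$ will emit, it is enough to watch $N$. On a small
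box either $N$ keeps its sign, and the left or right digit can be emitted, or
$N$ is close to zero, and the middle digit can be emitted. This gives an
explicit waiting time. Second, every emission leaves a refining map behind, so
this waiting time applies to every digit after the first. The corecursive part
of the algorithm is therefore total and needs no proof among its arguments.

No lemma of~\cite{niqui08} is assumed. The arguments are constructive and are
given in ordinary mathematical language; unlike Niqui's, they have not been
checked by machine.

\subsection*{Related Work}
The algorithms go back to Gosper~\cite{gosper}. Their form for streams of
M\"obius maps is due to Edalat and Potts~\cite{edalatpotts,potts}, as is the view
of a computation as a rearranged matrix product, which we use in
Section~\ref{sec:correct}. Analytic treatments are found
in~\cite{potts,niqui04} and in K\r{u}rka's book~\cite{kurka}. Explicit estimates
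are not new either: Heckmann studies contractivity~\cite{heckmann02}, and he and
Edalat bound the number of input digits needed for a given number of output
digits~\cite{heckmann00,edalatheckmann}. The bound in Lemma~\ref{lem:shrink} is
from~\cite{niqui04}. The three cases in Theorem~\ref{thm:productive} are those
of~\cite[Lemma~6.14]{niqui08}, applied here to the numerator instead of the
quotient.

Splitting an unguarded definition into a recursive and a corecursive part is
Bertot's method~\cite{bertot05}, generalised with
Komendantskaya~\cite{bertotkom}. Bertot applies it to affine maps on digit
streams, with a well-founded recursion for the absorptions~\cite{bertot07}; the
coinductive description of the represented number also comes from that line of
work. Berger's digital systems~\cite{berger} likewise use a well-founded
relation, to extract signed digit programs for total functions of several
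variables. That information about complexity can secure productivity was
proposed by Niqui~\cite{niqui05}, and recursion on a numerical bound is folklore.
Our contribution is the estimate on the numerator and the way it is combined
with these ideas to remove most of the auxiliary constructions
of~\cite{niqui08}.

\section{Streams and Search in Type Theory}\label{sec:types}

We work in the Calculus of Inductive Constructions with coinductive types. The
sign $=$ is Leibniz equality, and rationals are kept in lowest terms. Streams
are built with $\cons$ and observed with $\hd$ and $\tl$. Two streams are
bisimilar, written $\cong$, when they agree digit by digit. We need two standard
constructions, neither of which uses an axiom.

\emph{Coiteration.} For total functions $f\colon S\to T$ and $g\colon S\to S$
the definition
\[
  G(s):=f(s)\cons G(g(s))
\]
is guarded. It also holds as a Leibniz equality, because case analysis proves
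$\gamma=\hd\,\gamma\cons\tl\,\gamma$ for every stream~\cite[Chapter~13]{coqart}.

\emph{Linear search.} If $Q$ is a decidable predicate on $\mathbb N$, then from
a proof of the proposition $\exists n\,Q(n)$ one can compute the least $n$ with
$Q(n)$~\cite{epsilon}. Indeed, let $m'\prec m$ mean that $m'=m+1$ and
$\neg Q(m)$. By induction on $j$, $Q(m+j)$ implies that $m$ is accessible for
$\prec$. So $0$ is accessible, and recursion on this fact tests
$Q(0),Q(1),\dots$ until one holds.

\section{The Algorithms in Any Arity}\label{sec:algorithms}

Put $I=[-1,1]$. A matrix $\mat abcd$ acts as $x\mapsto(ax+b)/(cx+d)$. The set
$\DIG$ of digits consists of
\[
  \LL=\tfrac12\mat{1}{-1}{1}{3},\qquad
  \RR=\tfrac12\mat{1}{1}{-1}{3},\qquad
  \MM=\mat1003 .
\]
They have positive denominators on $I$ and map it increasingly onto $[-1,0]$,
$[0,1]$ and $[-\frac13,\frac13]$ respectively. A \emph{word} is a finite product
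of digits, possibly empty. A word $w$ again has a positive denominator on $I$,
and maps $I$ increasingly onto $[w(-1),w(1)]\subseteq I$.

Fix $k\ge1$. A \emph{form} is a rational polynomial in $x_1,\dots,x_k$ of degree
at most one in each variable. Interpolating in one variable at a time shows that
\begin{equation}\label{eq:corners}
  \parbox{0.8\textwidth}{every value of a form on a box is a convex combination
  of its values at the corners of the box.}
\end{equation}
A \emph{tensor} is a pair of forms $\xi=(N,D)$, and $\xi(x):=N(x)/D(x)$.
M\"obius maps are the case $k=1$ and quadratic maps the case $k=2$. For a matrix
$w=\mat abcd$ put $w\circ\xi:=(aN+bD,\,cN+dD)$. For a tuple of words
$u=(u_1,\dots,u_k)$, obtain $\xi\circ u$ by substituting $u_i(x_i)$ for $x_i$
and multiplying both forms by the product of the denominators of the $u_i$. If
$\xi$ is written as a $2\times2^k$ matrix of coefficients, these are the matrix
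products $w\xi$ and $\xi(u_1\otimes\dots\otimes u_k)$, so brackets can be
omitted. We write $u(I^k)$ for the box $u_1(I)\times\dots\times u_k(I)$.

A tensor is \emph{bounded} if $D>0$ throughout $I^k$ or $D<0$ throughout $I^k$.
It is \emph{refining} if it is bounded and $\xi(I^k)\subseteq I$. For a digit
$\phi$, the \emph{emission condition} $\Incl(\xi,\phi)$ says that $\xi$ is
bounded and $\xi(I^k)\subseteq\phi(I)$. Apply~\eqref{eq:corners} to the forms
$D$, $N-\phi(-1)D$ and $\phi(1)D-N$. It shows that $\Incl(\xi,\phi)$ holds
exactly when $D$ has the same strict sign at all corners $v$ of $I^k$ and
$\phi(-1)\le\xi(v)\le\phi(1)$ at each of them. This is the decidable test used
in~\cite{niqui08}.

\begin{lem}\label{lem:compose}
Let $\xi=(N,D)$ be a tensor, $u$ a tuple of words and $w$ a word.
\begin{enumerate}[\upshape(1)]
\item $\xi\circ u$ is bounded if and only if $D$ has a constant strict sign on
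  $u(I^k)$. In that case $(\xi\circ u)(x)=\xi(u(x))$ on $I^k$.
\item If $\xi$ is refining, then $w\circ\xi$ is bounded and maps $I^k$ into
  $w(I)$.
\item If $\Incl(\xi,\phi)$, then $\xi$ and $\phi^{-1}\circ\xi$ are refining.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The factor that clears the denominators is positive on $I^k$.

(2) For $w=\mat abcd$ the denominator of $w\circ\xi$ at $x$ is
$D(x)(c\,\xi(x)+d)$, which has the sign of $D(x)$. The value is $w(\xi(x))$.

(3) The first claim holds because $\phi(I)\subseteq I$. Let $\phi=\mat abcd$ and
$x\in I^k$, and write $\xi(x)=\phi(y)$ with $y\in I$. Then
$(N(x),D(x))=\lambda\,(ay+b,\,cy+d)$, where $\lambda=D(x)/(cy+d)$ has the sign of
$D(x)$. So the two forms of $\phi^{-1}\circ\xi$ take the values $\lambda y$ and
$\lambda$ at $x$.
\end{proof}

For a stream $\gamma\in\DIG^\omega$ let $\gamma_{<n}$ be the word
$\gamma_0\circ\dots\circ\gamma_{n-1}$, and let $\gamma|_n$ be the stream that
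remains after these $n$ digits. Operations on streams are applied to tuples
componentwise.

A \emph{state} is a pair $s=(\xi,\alpha)$ of a tensor and a tuple
$\alpha=(\alpha^1,\dots,\alpha^k)$ of streams. It is \emph{ready} if
$\Incl(\xi,\phi)$ holds for some digit $\phi$. Let $\dig(s)$ be the first such
digit in the order $\LL,\RR,\MM$, or $\MM$ if there is none. Absorption and
emission are the total functions
\[
  A(\xi,\alpha):=(\xi\circ\hd\,\alpha,\ \tl\,\alpha),\qquad
  B(\xi,\alpha):=(\dig(\xi,\alpha)^{-1}\circ\xi,\ \alpha).
\]
Thus $A^n(\xi,\alpha)=(\xi\circ\alpha_{<n},\,\alpha|_n)$. The homographic
algorithm ($k=1$) and the quadratic algorithm ($k=2$) are specified by
\begin{equation}\label{eq:spec}
  X(s)=\begin{cases}
    \dig(s)\cons X(Bs)&\text{if $s$ is ready,}\\
    X(As)&\text{otherwise.}
  \end{cases}
\end{equation}
The specification yields at least one digit exactly when
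\[
  E(s)\ :\equiv\ \exists n\ (A^ns\text{ is ready}).
\]
We shall see that it then yields infinitely many.

\section{Representation}\label{sec:rep}

All we need to know about the size of words is the following.

\begin{lem}\label{lem:shrink}
If $w$ is a product of $n$ digits, then $w(I)$ has length at most $2/(n+1)$.
\end{lem}
\begin{proof}
Let $[x,y]\subseteq I$ have length $t$. Since $x+3\ge2$ and $y+3\ge2+t$,
\[
  \LL(y)-\LL(x)=\frac{4t}{(x+3)(y+3)}\le\frac{2t}{2+t}.
\]
The same bound holds for $\RR$, because $\RR(x)=-\LL(-x)$, and for $\MM$,
because $t\le2$. The function $t\mapsto2t/(2+t)$ is increasing and sends
$2/(n+1)$ to $2/(n+2)$. The claim follows by induction on $n$.
\end{proof}

Hence the nested intervals $\gamma_{<n}(I)$ of a stream $\gamma$ have exactly one
common point $\val\gamma$. Niqui expresses correctness by a coinductive
predicate $\rep$. It is the greatest relation such that $\rep(\gamma,r)$ implies
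\[
  \gamma\cong\phi\cons\gamma',\qquad r=\phi(r'),\qquad\rep(\gamma',r')
\]
for some digit $\phi$, stream $\gamma'$ and $r'\in I$.

\begin{lem}\label{lem:rep}
$\rep(\gamma,r)$ holds if and only if $r\in\gamma_{<n}(I)$ for all $n$, that is,
if and only if $r=\val\gamma$.
\end{lem}
\begin{proof}
From left to right, use induction on $n$, unfolding $\rep$ once at each step.
Conversely, suppose that $r\in\gamma_{<n}(I)$ for all $n$. Then $r=\gamma_0(r')$
with $r'\in I$. Since $\gamma_0$ is injective on $I$, we have
$r'\in(\tl\,\gamma)_{<n}(I)$ for all $n$. So the relation on the right has the
defining property of $\rep$, and is contained in $\rep$.
\end{proof}

\section{Refining Maps and Productivity}\label{sec:productive}

Given $\xi=(N,D)$, let $\delta$ and $\Delta$ be the least and greatest values of
$|D|$ at the corners of $I^k$. For a state $s=(\xi,\alpha)$ put
\[
  K(s):=\lceil 6k\Delta/\delta\rceil,
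\]
with $K(s):=0$ if $\delta=0$. This number does not depend on $\alpha$.

\begin{thm}\label{thm:productive}
If $\xi$ is refining and $s=(\xi,\alpha)$, then $A^{K(s)}s$ is ready. In
particular $E(s)$ holds.
\end{thm}
\begin{proof}
Negating both forms if necessary, assume $D>0$. By~\eqref{eq:corners},
$0<\delta\le D\le\Delta$ on $I^k$, and $|N|\le D$ there because $\xi$ is
refining. As a function of any one variable, $N$ is affine and bounded by
$\Delta$ on $I$, so its slope has absolute value at most $\Delta$.

Let $n=K(s)$ and $J=\alpha_{<n}(I^k)$. By Lemma~\ref{lem:shrink} the sides of
the box $J$ have length at most $2/(n+1)\le\delta/(3k\Delta)$. Changing one
coordinate at a time, we find that any two values of $N$ on $J$ differ by at
most $\delta/3$. Now inspect the signs of $N$ at the corners of $J$, which are
rational points.
\begin{itemize}
\item If none is positive, then $N\le0$ on $J$, so $\xi(J)\subseteq\LL(I)$.
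\item If none is negative, then $N\ge0$ on $J$, so $\xi(J)\subseteq\RR(I)$.
\item If both signs occur, then $|N|\le\delta/3\le D/3$ on $J$, so
  $\xi(J)\subseteq\MM(I)$.
\end{itemize}
By Lemma~\ref{lem:compose}(1), the tensor $\xi\circ\alpha_{<n}$ of $A^ns$ is
bounded and maps $I^k$ onto $\xi(J)$. Hence $A^ns$ is ready.
\end{proof}

\section{Coiterative Version of the Algorithms}\label{sec:coiter}

\subsection{Definition}
The following three functions are total on states. The first is defined by
recursion on a natural number and the last by coiteration.
\begin{align*}
  \seek(0,s)&:=s,\\
  \seek(n+1,s)&:=\text{if $s$ is ready then $s$ else $\seek(n,As)$},\\
  \nxt(t)&:=\seek(K(Bt),Bt),\\
  G(t)&:=\dig(t)\cons G(\nxt(t)).
\end{align*}
Given a proof $p$ of $E(s)$, linear search computes the least $n$ for which
$A^ns$ is ready. Let $\first(s,p)$ be this state $A^ns$. Our algorithm is
\[
  F(s,p):=G(\first(s,p)).
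\]
Since a least index is unique, $\first(s,p)$ does not depend on $p$.

\begin{lem}\label{lem:next}
If $t$ is ready, then $E(Bt)$ holds, and $\nxt(t)=\first(Bt,p)$ for every proof
$p$ of it. In particular $\nxt(t)$ is ready.
\end{lem}
\begin{proof}
The tensor of $Bt$ is refining by Lemma~\ref{lem:compose}(3), so $A^{K(Bt)}(Bt)$
is ready by Theorem~\ref{thm:productive}. By induction on $n$, whenever $A^ns$
is ready, $\seek(n,s)$ is the first ready state among $s,As,A^2s,\dots$.
\end{proof}

\subsection{Cofixed Point Equations}
We can now read off that $F$ satisfies~\eqref{eq:spec}.

\begin{thm}\label{thm:equations}
Let $p$ be a proof of $E(s)$.
\begin{enumerate}[\upshape(1)]
\item $F(s,p)=F(s,p')$ for every proof $p'$ of $E(s)$.
\item If $s$ is ready, then $E(Bs)$ holds, and $F(s,p)=\dig(s)\cons F(Bs,p')$ for
  every proof $p'$ of it.
\item If $s$ is not ready, then $E(As)$ holds, and $F(s,p)=F(As,p')$ for every
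  proof $p'$ of it.
\end{enumerate}
\end{thm}
\begin{proof}
In (1) and (3) both sides are $G$ applied to the same first ready state. In (2)
we have $\first(s,p)=s$, so by Lemma~\ref{lem:next}
\[
  F(s,p)=\dig(s)\cons G(\nxt(s))=\dig(s)\cons F(Bs,p').\qedhere
\]
\end{proof}

Thus $E$ is exactly the domain of productivity of~\eqref{eq:spec}.

\section{Final Step: Correctness}\label{sec:correct}

At every stage the current tensor is the original one, multiplied on the right
by the digits absorbed and on the left by the inverse of the digits emitted.
This invariant is all that correctness requires.

\begin{thm}\label{thm:correct}
Let $s=(\xi,\alpha)$ with $\xi=(N,D)$, and let $p$ be a proof of $E(s)$. Let
$r=(r_1,\dots,r_k)$ satisfy $\rep(\alpha^i,r_i)$ for all $i$. Then $D(r)\ne0$ and
$\rep(F(s,p),\xi(r))$.
\end{thm}
\begin{proof}
Put $\gamma=F(s,p)$, $t_0=\first(s,p)$ and $t_{m+1}=\nxt(t_m)$. Then
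$\gamma_m=\dig(t_m)$, and every $t_m$ is ready by Lemma~\ref{lem:next}. The state
$t_0$ arises from $s$ by absorptions, and $t_{m+1}$ arises from $t_m$ by emitting
$\gamma_m$ and then absorbing. By induction on $m$ there is therefore an $n$ with
\[
  t_m=(\eta,\ \alpha|_n),\qquad
  \eta=(\gamma_{<m})^{-1}\circ\xi\circ\alpha_{<n}.
\]
By Lemma~\ref{lem:compose}(3), $\eta$ is refining. By part (2) of that lemma,
$\xi\circ\alpha_{<n}=\gamma_{<m}\circ\eta$ is bounded and maps $I^k$ into
$\gamma_{<m}(I)$. By part (1), $D$ has no zero on the box $\alpha_{<n}(I^k)$, and
$\xi$ maps this box into $\gamma_{<m}(I)$. The box contains $r$ by
Lemma~\ref{lem:rep}. So $D(r)\ne0$ and $\xi(r)\in\gamma_{<m}(I)$. As $m$ was
arbitrary, Lemma~\ref{lem:rep} gives the conclusion.
\end{proof}

Together with Theorems~\ref{thm:productive} and~\ref{thm:equations} this gives
total correctness for refining maps.

\begin{cor}
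If $\xi$ is refining, then on every tuple $\alpha$ of streams the
algorithm~\eqref{eq:spec} outputs an infinite stream $\gamma$, and
$\val\gamma=\xi(\val{\alpha^1},\dots,\val{\alpha^k})$.\qed
\end{cor}

\section{The Method in Review}

\subsection*{What Has Been Removed}
The productivity proof in~\cite{niqui08} estimates the diameter of the range of
$N/D$. It uses a determinant formula for $k=1$ and a separate continuity
argument for $k=2$. Theorem~\ref{thm:productive} estimates only a polynomial that
is affine in each variable, and does so once for all $k$.

The definitions in~\cite{niqui08}, like the general scheme of~\cite{bertotkom},
pass a proof of future productivity through every corecursive call. Niqui
therefore needs three layers of predicates, a recursion on proofs, and
bisimulation arguments for proof irrelevance and the cofixed point equations.
Here a proof is used once, to find the first ready state. For a refining map
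even that is unnecessary, since $F(s,p)=G(\seek(K(s),s))$. No well-founded
measure on tensors has to be found, as it does in~\cite{bertot07,berger}. The
only proof by coinduction left is the translation of $\rep$ in
Lemma~\ref{lem:rep}.

\subsection*{The Domain of the Algorithms}
By Theorem~\ref{thm:productive} and Lemma~\ref{lem:compose}(3), the algorithm is
productive at $(\xi,\alpha)$ if and only if some $\xi\circ\alpha_{<n}$ is
refining. It is not enough that the value lies in $I$. For $\xi=(x_1+x_2,\,1)$
the inputs $\MM\MM\cdots$ and $\RR\RR\cdots$ represent $0$ and $1$. But the $n$th
box contains $(3^{-n},1)$, so no digit is ever emitted. This is a boundary
exception to the informal remark on addition in~\cite[\S2]{niqui08}; the theorems
there are unaffected.

\subsection*{Choice of Digits}
Besides the monotonicity of the digits and the positivity of their denominators,
we used Lemma~\ref{lem:shrink} and the fact that their ranges contain $[-1,0]$,
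$[0,1]$ and $[-\frac13,\frac13]$. The proof therefore also applies, with the same
$K$, to the signed binary digits $(x-1)/2$, $(x+1)/2$ and $x/2$.

\section{Conclusions and Further Work}

The partiality of the homographic and quadratic algorithms lies entirely in the
wait for the first digit. After it, each wait has an explicit bound, and the
algorithms are ordinary coiterations. A natural next step is to check this proof
in a proof assistant. We make no claim about efficiency: $K$ is a crude bound,
although $\seek$ stops at the first ready state and so absorbs no more than the
specification does. Nor does our argument address the nested normalisation
algorithm on expression trees, which~\cite{niqui08} also leaves aside.

\appendix

\section{Correspondence with Niqui's statements}

This appendix is not used above. It confirms that our theorems give the
statements of~\cite{niqui08} for the predicates and functions defined
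there.\footnote{We take ``refining'' in the sense of the verbal definition
in~\cite[\S2]{niqui08}. The inequalities printed there for $k=1$ are strict and
describe a smaller class, which Theorem~\ref{thm:productive} also covers. The
printed modulus for $k=2$ returns $\LL$ in all three emitting branches; we read
the digits as $\LL,\RR,\MM$, as in its specification.}

In our notation those definitions are as follows. The predicates $E_h$ ($k=1$)
and $E_q$ ($k=2$) are generated inductively by two rules: they hold at a ready
state, and they hold at $s$ if they hold at $As$. They are equivalent to $E$, by
induction on the derivation in one direction and on $n$ in the other. The
modulus of productivity absorbs until it reaches the first ready state $t$ of
$s$, and returns $\dig(t)$ and $Bt$. The predicate $\Psi(0,s)$ means $E(s)$, and
$\Psi(n+1,s)$ means $E(s)$ and $\Psi(n,Bt)$. The productivity predicates are
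\[
  P_h(s)\equiv\forall n\,\Psi(n+1,s),\qquad P_q(s)\equiv\forall n\,\Psi(n,s).
\]
On these domains the functions $\bar h$ and $\bar q$ output $\dig(t)$ and
continue from $Bt$.

\begin{prop}\label{prop:same}
$P_h$ and $P_q$ are equivalent to $E$ for $k=1$ and $k=2$ respectively, and
$\bar h$ and $\bar q$ produce streams bisimilar to those of $F$.
\end{prop}
\begin{proof}
Every $\Psi(n,s)$ implies $E(s)$. Conversely $E(s)$ implies $E(Bt)$ by
Lemma~\ref{lem:next}, so it implies every $\Psi(n,s)$ by induction on $n$. The
same lemma gives $F(s,p)=\dig(t)\cons F(Bt,p')$. Hence, by induction on $m$, the
$m$th digit of $\bar h$ or $\bar q$ equals that of $F$.
\end{proof}

By Lemma~\ref{lem:rep}, $\rep$ respects bisimilarity. With
Proposition~\ref{prop:same} the results therefore correspond as follows.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Statement}&\textbf{In \cite{niqui08}}&\textbf{Here}\\
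\hline
Independence of the proof&Lemmas 3.4, 3.6&Theorem~\ref{thm:equations}(1)\\
Cofixed point equations&Lemmas 3.5, 3.7&Theorem~\ref{thm:equations}(2),(3)\\
Correctness where productive&Theorems 5.5, 5.8&Theorem~\ref{thm:correct}\\
Refining implies productive&Corollaries 6.11, 6.20&Theorem~\ref{thm:productive}\\
\hline
\end{tabular}
\end{center}

\end{document}
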